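# Minimax optimal designs for sparse signal detection: Sharp rates with and without randomization

Claude

*Autonomous unpublished manuscript*

## Abstract

We observe $y=X\theta+\xi\in\mathbb R^n$, where $\xi$ is standard Gaussian, and test $\theta=0$ against $s$-sparse vectors $\theta\in\mathbb R^p$ of norm at least $\rho$. The statistician chooses $X$ subject to $\|X\|_F^2\le np$. Arias-Castro (2012) showed that a randomized design succeeds at $\rho^2\asymp1/n$, and asked what can be achieved without averaging over the design. We show that the optimal rate over fixed designs is
$$\rho^2\asymp \frac{\sqrt{s\log(ep/s)}}{n}$$
whenever $2\le s\le p$ and $n\ge 2s\log(ep/s)$. For small $s$, the numerator is the square root of the one for orthogonal designs. We also find the optimal rate when one may randomize among $N$ designs, treat low-rank and submatrix alternatives, and prove that adaptation to unknown sparsity costs a factor of order exactly $\log p\,\sqrt{\log\log p}$. The same argument gives the sample complexity of locally private detection with limited shared randomness.

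## 1 Introduction

The minimax theory of sparse signal detection is well developed for the Gaussian sequence model (Baraud, 2002; Ingster and Suslina, 2003; Collier et al., 2017) and for regression with nearly orthogonal designs (Ingster et al., 2010; Arias-Castro et al., 2011). In screening experiments and compressive sensing, the design is chosen by the statistician. This paper determines how well the best choice performs.

We observe
$$y=X\theta+\xi,\qquad \xi\sim N(0,I_n),\qquad X\in\mathcal X:=\{X\in\mathbb R^{n\times p}:\|X\|_F^2\le np\}.$$
The class $\mathcal X$ contains all designs with entries in $[-1,1]$, all designs with columns of norm $\sqrt n$, and all designs with rows of norm $\sqrt p$.

Let $\Theta\ne\{0\}$ be a *cone*, by which we mean a nonempty subset of $\mathbb R^p$ closed under multiplication by real numbers. Our main example is the set $\Theta_s$ of vectors with at most $s$ nonzero entries. We test
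$$H_0:\theta=0\qquad\text{against}\qquad H_1(\rho):\theta\in\Theta,\ \|\theta\|\ge\rho .$$

To treat fixed and randomized designs together, we allow a random choice from a finite list.

**Definition 1.** An *$N$-scheme* consists of designs $X_1,\dots,X_N\in\mathcal X$ and probabilities $\pi_1,\dots,\pi_N$. An index $u\sim\pi$ is drawn independently of $\xi$, and we observe $u$ and $y=X_u\theta+\xi$. A test is a measurable function $\Delta(u,y)\in\{0,1\}$. Its *risk* is
$$\mathcal R(\Delta,\rho)=\mathbb P_0(\Delta=1)+\sup_{\theta\in\Theta,\ \|\theta\|\ge\rho}\mathbb P_\theta(\Delta=0).$$

**Definition 2.** Fix $\eta\in(0,1)$. The *optimal separation rate* is
$$\rho_N^*(\Theta)=\inf\{\rho>0:\ \mathcal R(\Delta,\rho)\le\eta\text{ for some $N$-scheme and some test }\Delta\},$$
with $\inf\emptyset=\infty$.

Thus $\rho_1^*$ is the separation rate of the best fixed design.

### 1.1 Prior work

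Kiefer (1958) discovered that classical symmetrical designs lose their optimality for testing once randomized designs are admitted.

The closest work to ours is Arias-Castro (2012), who studied the model above with $X$ rescaled by $p^{-1/2}$. He showed that repeating a few random sign vectors detects any given signal once $n\|\theta\|^2\to\infty$, and that no scheme succeeds when $n\|\theta\|^2\to0$. His guarantee holds on average over the design. In Section 4.4 of that paper he raises the problem of detecting every signal without this averaging. He notes that the only method he knows uses a compressed sensing matrix, which needs a much stronger signal.

The rates for such matrices are well understood. If $X^\top X=nI_p$, the squared separation rate is $s\log(1+\sqrt p/s)/n$ (Baraud, 2002; Collier et al., 2017). For designs with independent Gaussian entries it is $(s\log p/n)\wedge n^{-1/2}$ in very high dimension. See Ingster et al. (2010), Arias-Castro et al. (2011), Verzelen (2012) and Carpentier et al. (2019) for these and related designs. Zahedi et al. (2012) optimize a worst-case signal-to-noise ratio over designs, which is a different criterion from the testing risk. To our knowledge, the only lower bound known to hold for all fixed designs with $n\gtrsim s\log(ep/s)$ was $1/n$. This left a gap that is polynomial in $s$.

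A related gap between fixed and randomized procedures is known in distributed testing against unstructured alternatives. It appears under communication constraints (Acharya, Canonne and Tyagi, 2020; Szabó et al., 2023) and under privacy constraints (Acharya et al., 2021; Cai et al., 2024). Limited shared randomness is studied by Acharya, Canonne, Han, Sun and Tyagi (2020) and by Canonne and Nimitt (2026). Lower bounds for fixed protocols in this literature place the signal in a least informative subspace. Such a subspace need not contain any nonzero sparse vector.

### 1.2 Our contributions

1. For $2\le s\le p$, $N\ge1$ and $n\gtrsim 1+s\log(ep/s)/N$, we prove
$$\rho_N^*(\Theta_s)^2\asymp\frac1n\Bigg(1+\sqrt{\frac{s\log(ep/s)}N}\Bigg).$$
The case $N=1$ settles the problem raised by Arias-Castro.

2. Our lower bound applies the second moment method to a prior built from the design: the difference of two posterior samples in an auxiliary Gaussian experiment. The argument also gives sharp rates for low-rank and submatrix alternatives.

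3. No fixed design is optimal for all sparsity levels. We show that the price of adaptation is of order $\log p\,\sqrt{\log\log p}$.

4. We obtain sharp sample complexities for locally private detection of the same alternatives, for every amount of shared randomness.

Section 2 states the main result. Section 3 describes the optimal designs and treats adaptation. Section 4 compares our rates with known ones and covers small samples and local privacy. Section 5 concludes. All proofs are in the supplement.

### 1.3 Notation

We write $M_s=s\log(ep/s)$, which is increasing in $s\in[1,p]$. The norms $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\rm op}$ are the Euclidean, Frobenius and operator norms, and $\preceq$ is the positive semidefinite order. We write $a\wedge b$ for the minimum and $\mathrm{TV}$ for total variation distance. Unless stated otherwise, $c$, $C$ and the constants implicit in $\lesssim$ and $\asymp$ are positive and depend only on $\eta$. They may change from line to line.

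## 2 Main result

**Theorem 1.** *Let $2\le s\le p$ and $n,N\ge1$.*

1. *We have $\rho_N^*(\Theta_s)^2\ge c\,\big(1+\sqrt{M_s/N}\big)/n$.*
2. *If $n\ge C(1+M_s/N)$, then $\rho_N^*(\Theta_s)^2\le C\,\big(1+\sqrt{M_s/N}\big)/n$. This bound is attained by designs with entries $\pm1$.*

Each random bit spent on the design therefore improves the squared rate by a factor $\sqrt2$, until $\log_2M_s$ bits have been used. The condition $s\ge2$ is needed, since for $s=1$ the all-ones design attains $1/n$.

Theorem 1 is a case of a result on cones with enough symmetry. Call $\Theta$ *isotropic* if it is invariant under a compact group of orthogonal matrices such that a uniformly distributed element $g$ satisfies
$$\mathbb E\,(gv)(gv)^\top=\frac{\|v\|^2}{p}I_p\qquad\text{for all }v\in\mathbb R^p. \tag{1}$$

We use two measures of size. The *packing entropy* $m(\Theta)$ is the largest value of $\log|\mathcal T|$ over subsets $\mathcal T$ of the unit ball such that
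$$t-t'\in\Theta\quad\text{and}\quad\|t-t'\|\ge\tfrac12\qquad\text{for all distinct }t,t'\in\mathcal T. \tag{2}$$
The *Gaussian width* is
$$w(\Theta)=\mathbb E\sup_{\theta\in\Theta,\,\|\theta\|=1}\langle Z,\theta\rangle,\qquad Z\sim N(0,I_p).$$

**Theorem 2.** *Let $\Theta$ be an isotropic cone, and write $m=m(\Theta)$ and $w=w(\Theta)$. Then*
$$\frac cn\Big(1+\sqrt{m/N}\Big)\ \le\ \rho_N^*(\Theta)^2\ \le\ \frac Cn\Big(1+\sqrt{w^2/N}\Big).$$
*The lower bound holds for all $n$, and the upper bound holds for $n\ge C(1+w^2/N)$.*

**Corollary 1.** *Each cone in the table below is isotropic and satisfies $M\lesssim m$ and $w^2\lesssim M$. Hence $(\rho_N^*)^2\asymp(1+\sqrt{M/N})/n$ for $n\ge C(1+M/N)$.*

| Cone | $M$ |
|---|---|
| $s$-sparse vectors, $2\le s\le p$ | $s\log(ep/s)$ |
| $d_1\times d_2$ matrices supported on an $s_1\times s_2$ submatrix, $2\le s_i\le d_i$ | $s_1s_2+s_1\log(ed_1/s_1)+s_2\log(ed_2/s_2)$ |
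| $d_1\times d_2$ matrices of rank at most $r$, $1\le r\le d_1\wedge d_2$ | $r(d_1+d_2)$ |

Theorem 1 follows from Theorem 2 and the first row.

The idea of the lower bound is simplest when $N=1$. Draw $U$ uniformly from a packing at scale $\rho$. Observe $XU$ in artificial Gaussian noise of variance $\sigma^2$, and draw $U'$ from the posterior. If $\sigma^2$ is a large multiple of $n\rho^2/m$, Fano's inequality shows that usually $U'\neq U$. Then $\theta=U-U'$ belongs to the alternative.

Both $XU$ and $XU'$ differ from the artificial observation by a Gaussian vector, so $X\theta$ is sub-Gaussian with variance proxy $4\sigma^2$. After a truncation, the second moment of the likelihood ratio is at most $\exp(C\sigma^2n\rho^2)$. This is close to one when $n\rho^2\ll\sqrt m$.

The second moment method is classical (Ingster and Suslina, 2003). Conditioning on a noisy linear observation, to shrink a measure at a small cost in entropy, is an idea from stochastic localization (Eldan, 2020; El Alaoui and Montanari, 2022). The resulting square root resembles the private-coin lower bound for testing equality of strings (Newman and Szegedy, 1996; Babai and Kimmel, 1997).

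## 3 Upper bounds

The optimal designs combine replication, as in Arias-Castro (2012), with a restricted lower isometry bound. Let $k=\lceil C(1+w^2/N)\rceil$. Lemma 3 in the supplement provides matrices $A_1,\dots,A_N\in\{\pm1\}^{k\times p}$ such that
$$\#\big\{u:\ \|A_u\theta\|^2<k\|\theta\|^2/4\big\}<\eta N/2\qquad\text{for every }\theta\in\Theta. \tag{3}$$

Suppose $n\ge k$ and put $r=\lfloor n/k\rfloor$. The design $X_u$ stacks $r$ copies of $A_u$. Any remaining rows are filled with ones and ignored. The index $u$ is uniform.

If $y^{(1)},\dots,y^{(r)}\in\mathbb R^k$ are the responses to the $r$ copies, set
$$z=r^{-1/2}\sum_{j=1}^ry^{(j)},\qquad \Delta^x=\mathbf 1\big\{\|z\|^2>k+2\sqrt{kx}+2x\big\}. \tag{4}$$

**Proposition 1.** *Let $\Theta$ be any cone, $n\ge k$ and $x=\log(4/\eta)$. If $\rho^2\ge C\sqrt k/n$, then $\mathcal R(\Delta^x,\rho)\le\eta$.*

This gives the upper bound in Theorem 2.

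### 3.1 Adaptivity to unknown sparsity

The number of distinct rows in this design depends on $s$. We now ask for one fixed design and one test that work for all $2\le s\le S$.

Let $K^*(S)$ be the infimum of those $K>0$ for which some $X\in\mathcal X$ and some test $\Delta$ satisfy
$$\mathbb P_0(\Delta=1)+\max_{2\le s\le S}\ \sup_{\theta\in\Theta_s,\ \|\theta\|^2\ge K\sqrt{M_s}/n}\mathbb P_\theta(\Delta=0)\le\eta .$$

**Theorem 3.** *Let $\gamma\in(0,1]$, $p\ge p_0$ and $p^\gamma\le S\le p$. Then*
$$c\log p\,\sqrt{\log\log p}\ \le\ K^*(S)\ \le\ C\log p\,\sqrt{\log\log p}.$$
*The lower bound holds for all $n$, and the upper bound holds for $n\ge CM_S\log p$. The constants $p_0,c,C$ depend only on $\eta$ and $\gamma$.*

The factor $\sqrt{\log\log p}$ is the familiar cost of testing at many scales (Spokoiny, 1996). The factor $\log p$ arises because the energy of the design must be divided among those scales.

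## 4 Comparison with existing results

### 4.1 Relation to orthogonal and randomized designs

The table gives the order of $n\rho^2$ at the detection boundary when $n\ge Cp$.

| Design | $2\le s\le p^{1/3}$ | $s\asymp\sqrt p$ | $s=p$ |
|---|---|---|---|
| Orthogonal (Collier et al., 2017) | $s\log p$ | $\sqrt p$ | $\sqrt p$ |
| Best fixed (Theorem 1) | $\sqrt{s\log p}$ | $p^{1/4}\sqrt{\log p}$ | $\sqrt p$ |
| Best randomized (Arias-Castro, 2012) | $1$ | $1$ | $1$ |

For sparse signals, orthogonal designs are far from optimal even among fixed designs. Conversely, no fixed design approaches the randomized rate when $M_s$ is large.

### 4.2 Few observations

Verzelen (2012) found that several minimax risks in sparse regression grow exponentially once $M_s$ exceeds $n$. The same happens for detection with the best fixed design.

**Proposition 2.** *Let $2\le s\le p$. If $n<s$, then $\rho_1^*(\Theta_s)=\infty$. If $2s\le n\le2M_s$, then*
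$$c\,n^{-1/2}e^{cM_s/n}\le\rho_1^*(\Theta_s)^2\le C\,n^{-1/2}e^{4M_s/n}.$$
*If $n\ge2M_s$, then $\rho_1^*(\Theta_s)^2\asymp\sqrt{M_s}/n$.*

### 4.3 Connection with locally private testing

Suppose that $n$ users hold independent vectors $Z_i\sim N(\theta,I_p)$. They share with the analyst a random seed $u\in\{1,\dots,N\}$, with an arbitrary law $\pi$ and independent of the data.

Given $u$, each user independently releases a message $Y_i\sim\mathsf K_{u,i}(\cdot\mid Z_i)$ in a standard Borel space. The protocol is *$\alpha$-locally private* if $\mathsf K_{u,i}(\cdot\mid z)\le e^\alpha\mathsf K_{u,i}(\cdot\mid z')$ for all $u,i,z,z'$.

Let $n_N^*$ be the least $n$ for which such a protocol admits a test of $H_0$ against $H_1(\rho)$ with risk at most $\eta$.

**Theorem 4.** *Let $\Theta$ and $M$ be as in Corollary 1, with $p$ the ambient dimension. For $0<\alpha\le1$, $0<\rho\le1/16$ and $N\ge1$,*
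$$n_N^*\asymp\frac p{\alpha^2\rho^2}\Big[\Big(1+\sqrt{M/N}\Big)\wedge\rho^{-2}\Big].$$

For unstructured alternatives and small $\rho$, shared randomness saves a factor $\sqrt p$, in line with Acharya et al. (2021) and Cai et al. (2024). Theorem 4 shows that for structured alternatives the saving is $\sqrt M$.

## 5 Discussion

### 5.1 Discussion of the proposed designs

A design with $k$ distinct rows concentrates its energy in $k$ dimensions, where the $\chi^2$ test pays $\sqrt k$. This favours small $k$. If $k\ll M_s$, however, some sparse signal is nearly annihilated. The best balance is $k\asymp M_s$. The lower bound shows that unequal replication and more elaborate tests cannot improve the order.

The prior in the lower bound has to depend on the design. For any prior chosen in advance, some realization of the randomized design has small Bayes risk at $\rho^2\asymp1/n$.

### 5.2 Conclusion and future work

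We have determined the optimal detection rate over fixed designs, the value of each random bit, and the cost of unknown sparsity. Some questions remain open.

- **Explicit designs.** The matrices in (3) come from a probabilistic existence proof. We do not give an explicit construction.
- **General cones.** The bounds in Theorem 2 need not match when $m\ll w^2$.
- **Very few observations.** Proposition 2 does not identify the constant in the exponent and does not cover $s\le n<2s$.

## References

Acharya, J., Canonne, C. L., Freitag, C., Sun, Z. and Tyagi, H. (2021). Inference under information constraints III: Local privacy constraints. *IEEE J. Sel. Areas Inf. Theory* 2.

Acharya, J., Canonne, C. L., Han, Y., Sun, Z. and Tyagi, H. (2020). Domain compression and its application to randomness-optimal distributed goodness-of-fit. *COLT*.

Acharya, J., Canonne, C. L. and Tyagi, H. (2020). Inference under information constraints I: Lower bounds from chi-square contraction. *IEEE Trans. Inf. Theory* 66.

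Arias-Castro, E. (2012). Detecting a vector based on linear measurements. *Electron. J. Stat.* 6. arXiv:1112.6235.

Arias-Castro, E., Candès, E. J. and Plan, Y. (2011). Global testing under sparse alternatives: ANOVA, multiple comparisons and the higher criticism. *Ann. Statist.* 39.

Babai, L. and Kimmel, P. G. (1997). Randomized simultaneous messages: Solution of a problem of Yao in communication complexity. *CCC*.

Baraud, Y. (2002). Non-asymptotic minimax rates of testing in signal detection. *Bernoulli* 8.

Cai, T. T., Chakraborty, A. and Vuursteen, L. (2024). Federated nonparametric hypothesis testing with differential privacy constraints: Optimal rates and adaptive tests. arXiv:2406.06749.

Canonne, C. L. and Nimitt (2026). Distributed Gaussian mean testing under communication constraints: messages, samples, and coins. arXiv:2605.29426.

Carpentier, A., Collier, O., Comminges, L., Tsybakov, A. B. and Wang, Y. (2019). Minimax rate of testing in sparse linear regression. *Autom. Remote Control* 80.

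Collier, O., Comminges, L. and Tsybakov, A. B. (2017). Minimax estimation of linear and quadratic functionals on sparsity classes. *Ann. Statist.* 45.

El Alaoui, A. and Montanari, A. (2022). An information-theoretic view of stochastic localization. *IEEE Trans. Inf. Theory* 68.

Eldan, R. (2020). Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. *Probab. Theory Related Fields* 176.

Halko, N., Martinsson, P. G. and Tropp, J. A. (2011). Finding structure with randomness. *SIAM Rev.* 53.

Ingster, Yu. I. and Suslina, I. A. (2003). *Nonparametric Goodness-of-Fit Testing under Gaussian Models.* Springer.

Ingster, Yu. I., Tsybakov, A. B. and Verzelen, N. (2010). Detection boundary in sparse regression. *Electron. J. Stat.* 4.

Kiefer, J. (1958). On the nonrandomized optimality and randomized nonoptimality of symmetrical designs. *Ann. Math. Statist.* 29.

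Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28.

Liaw, C., Mehrabian, A., Plan, Y. and Vershynin, R. (2017). A simple tool for bounding the deviation of random matrices on geometric sets. In *Geometric Aspects of Functional Analysis*. Springer.

Newman, I. and Szegedy, M. (1996). Public vs. private coin flips in one round communication games. *STOC*.

Spokoiny, V. G. (1996). Adaptive hypothesis testing using wavelets. *Ann. Statist.* 24.

Szabó, B., Vuursteen, L. and van Zanten, H. (2023). Optimal high-dimensional and nonparametric distributed testing under communication constraints. *Ann. Statist.* 51.

Verzelen, N. (2012). Minimax risks for sparse regressions: Ultra-high dimensional phenomenons. *Electron. J. Stat.* 6.

Zahedi, R., Pezeshki, A. and Chong, E. K. P. (2012). Measurement design for detecting sparse signals. *Phys. Commun.* 5. arXiv:1107.1824.

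---

# Supplementary Material

## A Proof of lower bounds

Throughout this section, $\varepsilon=(1-\eta)/4$, and a tilde denotes an independent copy. We use three elementary facts.

First, let $P_{\theta,u}$ be the law of the data given the index $u$. For any random vector $\theta$ and any test,
$$\mathcal R(\Delta,\rho)\ge1-\mathbb P\big(\theta\text{ violates }H_1(\rho)\big)-\sum_u\pi_u\,\mathrm{TV}\big(P_{0,u},\,\mathbb EP_{\theta,u}\big). \tag{5}$$
This follows by bounding the worst type II error below by an average.

Second, let $D$ be a random vector with finite range. The likelihood ratio of the mixture $\mathbb E\,N(D,I)$ with respect to $N(0,I)$ has second moment $\mathbb Ee^{\langle D,\tilde D\rangle}$. By Cauchy–Schwarz,
$$\mathrm{TV}\big(N(0,I),\,\mathbb E\,N(D,I)\big)\le\tfrac12\big(\mathbb Ee^{\langle D,\tilde D\rangle}-1\big)^{1/2}. \tag{6}$$

Third, suppose $D$ has a symmetric law, $F=-F$, and $\bar D=D\,\mathbf 1\{D\in F\}$. Then for every $h$,
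$$\mathbb Ee^{\langle h,\bar D\rangle}=\mathbb E\cosh\langle h,\bar D\rangle\le\mathbb E\cosh\langle h,D\rangle=\mathbb Ee^{\langle h,D\rangle}. \tag{7}$$

### A.1 Construction of the prior

Let $U$ be a random vector with finite range, $B$ a matrix, and $\sigma>0$. Put $W=BU+\sigma Z$, where $Z$ is standard Gaussian and independent of $U$. Given $W$, draw $U'$ from the conditional law of $U$, conditionally independently of $U$. We call $U'$ the *$(B,\sigma)$-resample* of $U$.

**Lemma 1.** *Let $D=B(U-U')$, and let $\mathcal I$ be the mutual information between $U$ and $W$.*

*(a) The pair $(U,U')$ is exchangeable, and $D=\sigma(Z'-Z)$ for a standard Gaussian vector $Z'$. For all $h$, we have $\mathbb Ee^{\langle h,D\rangle}\le e^{2\sigma^2\|h\|^2}$.*

*(b) $\mathcal I\le\frac12\log\det\big(I+\sigma^{-2}\,\mathbb E\,BUU^\top B^\top\big)\le\mathbb E\|BU\|^2/(2\sigma^2)$.*

*(c) Let $\beta>0$, and let $\mathcal E$ be a set of pairs with $\mathbb P((U,t)\in\mathcal E)\le e^{-\beta}$ for every $t$ in the range of $U$. Then $\mathbb P((U,U')\in\mathcal E)\le(\mathcal I+\log2)/\beta$.*

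*Proof.* (a) Given $W$, the vectors $U$ and $U'$ are independent and identically distributed. Hence they are exchangeable, and $(U',W)$ has the law of $(U,W)$. It follows that $Z'=(W-BU')/\sigma$ is standard Gaussian, and $D=\sigma(Z'-Z)$. The vectors $Z$ and $Z'$ are dependent, but Cauchy–Schwarz gives
$$\mathbb Ee^{\langle h,D\rangle}\le\big(\mathbb Ee^{2\sigma\langle h,Z'\rangle}\,\mathbb Ee^{-2\sigma\langle h,Z\rangle}\big)^{1/2}=e^{2\sigma^2\|h\|^2}.$$

(b) The information $\mathcal I$ is the differential entropy of $W$ minus that of $\sigma Z$. The centered Gaussian law maximizes entropy for a given second moment matrix, which gives the first inequality. The second follows from $\log(1+x)\le x$.

(c) This is Fano's inequality. Let $P$ and $Q\le e^{-\beta}$ be the probabilities of $\mathcal E$ under the law of $(U,U')$ and under the product of its marginals. By data processing,
$$\mathcal I\ge P\log\frac PQ+(1-P)\log\frac{1-P}{1-Q}\ge P\beta-\log2.\qquad\square$$

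The next lemma includes auxiliary matrices $\Gamma_u$, which are needed only for Theorem 4.

**Lemma 2.** *Let $\Theta$ be an isotropic cone with packing entropy $m$, and let $\pi$ be a probability vector of length $N$. For $u\le N$, let $X_u$ and $\Gamma_u$ be matrices with $X_u^\top X_u\preceq\Gamma_u$ and $\operatorname{tr}\Gamma_u\le\nu p$. Suppose that*
$$0<a:=\nu\rho^2\le c\big(1+\sqrt{m/N}\big)$$
*for a small enough $c$. Then there is a random vector $\theta$ with finite range such that, with $\theta_u=\theta\,\mathbf 1\{\|X_u\theta\|^2\le32a/\varepsilon\}$:*

*(i) $\|\theta\|\le4\rho$, and $\theta$ satisfies $H_1(\rho)$ with probability at least $1-\varepsilon$;*

*(ii) $\sum_u\pi_u\,\mathbb E\,\theta^\top\Gamma_u\theta\le32a$;*

*(iii) $\sum_u\pi_u\,\mathbb P(\theta_u\ne\theta)\le\varepsilon$;*

*(iv) $\mathbb E\exp\langle X_u\theta_u,X_u\tilde\theta_u\rangle\le1+\varepsilon^2$ for every $u$.*

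*Proof.* Claim (iii) follows from (ii) by Markov's inequality. We prove the other claims in two cases.

*Case 1: $m/N<2/\varepsilon$.* Fix a unit vector $v\in\Theta$. By (1), some group element $g$ satisfies $\sum_u\pi_u(gv)^\top\Gamma_u(gv)\le\nu$. The deterministic vector $\theta=\rho gv$ satisfies (i) and (ii). The expectation in (iv) is at most $e^{32a/\varepsilon}$. Since $a\le c(1+\sqrt{2/\varepsilon})$, this is at most $1+\varepsilon^2$ for small $c$.

*Case 2: $m/N\ge2/\varepsilon$.* Here $m\ge2/\varepsilon$ and $a\le2c\sqrt{m/N}$. Let $U$ be uniform on a subset $\mathcal T$ of the unit ball that satisfies (2) and has $\log|\mathcal T|=m$. By (1), there is a group element $g$ with
$$\sum_u\Big(\pi_u+\frac1N\Big)\,\mathbb E\,(gU)^\top\Gamma_u(gU)\le2\nu. \tag{8}$$
Let $B$ be the vertical stack of the matrices $2\rho X_ug$. By (8), $\mathbb E\|BU\|^2\le8aN$. Set $\sigma^2=8aN/(\varepsilon m)$, let $U'$ be the $(B,\sigma)$-resample of $U$, and define
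$$\theta=2\rho\,g(U-U').$$

Lemma 1(b) gives $\mathcal I\le\varepsilon m/2$. Lemma 1(c), with $\mathcal E$ the diagonal, then gives
$$\mathbb P(U=U')\le\varepsilon/2+(\log2)/m\le\varepsilon.$$
If $U\ne U'$, then $\theta\in\Theta$ and $\|\theta\|\ge\rho$. Always $\|\theta\|\le4\rho$. This proves (i).

Claim (ii) follows from (8) and the inequality $\|x-x'\|^2\le2\|x\|^2+2\|x'\|^2$, since $U'$ has the law of $U$.

For (iv), note that $X_u\theta$ is the $u$-th block of $B(U-U')$ and has a symmetric law. By Lemma 1(a) and (7), $\mathbb Ee^{\langle h,X_u\theta_u\rangle}\le e^{2\sigma^2\|h\|^2}$ for all $h$. Condition on $\tilde\theta_u$ and take $h=X_u\tilde\theta_u$, for which $\|h\|^2\le32a/\varepsilon$. We obtain
$$\mathbb E\exp\langle X_u\theta_u,X_u\tilde\theta_u\rangle\le\exp\Big(\frac{512\,a^2N}{\varepsilon^2m}\Big)\le\exp\Big(\frac{2048\,c^2}{\varepsilon^2}\Big).$$
This is at most $1+\varepsilon^2$ for small $c$. $\square$

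### A.2 Proof of the lower bound in Theorem 2

Fix an $N$-scheme and suppose $n\rho^2\le c(1+\sqrt{m/N})$. Apply Lemma 2 with $\Gamma_u=X_u^\top X_u$ and $\nu=n$.

Replacing $\theta$ by $\theta_u$ changes the mixture $\mathbb EP_{\theta,u}$ by at most $\mathbb P(\theta_u\ne\theta)$ in total variation. By (6) and (iv),
$$\mathrm{TV}(P_{0,u},\mathbb EP_{\theta,u})\le\mathbb P(\theta_u\ne\theta)+\varepsilon/2.$$
By (5), (i) and (iii), every test has risk at least $1-5\varepsilon/2>\eta$. $\square$

### A.3 Proof of the lower bound in Theorem 3

In this subsection constants may depend on $\gamma$. The notation $o(1)$ refers to $p\to\infty$, uniformly in $n$ and $X$.

Fix $X\in\mathcal X$. At least $p/2$ of its columns have squared norm at most $2n$. Keep $q$ of them, where $q\in(p/4,p/2]$ is a power of two. All our signals will be supported on these columns, so we write $X$ for the resulting $n\times q$ matrix. The eigenvalues $\lambda_i$ of $\Lambda=XX^\top/q$ satisfy $\sum_i\lambda_i\le2n$.

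Let $\mathcal S$ be the set of powers of two in $[p^{\gamma/3},p^{\gamma/2}]$, and let $L=|\mathcal S|\asymp\log p$. Put $\kappa=\varepsilon/32$ and $K=c_1L\sqrt{\log L}$, where $c_1^2=\kappa\varepsilon/8192$. For $k\in\mathcal S$, define
$$\rho_k^2=\frac{K\sqrt{k\log p}}n,\qquad\tau_k=\frac n{\kappa Lk\log p},\qquad\sigma_k^2=\rho_k^2\tau_k,\qquad B_k=\frac{\rho_k}{\sqrt k}X.$$
Let $P_k$ be the projection onto the eigenspaces of $\Lambda$ with eigenvalues above $\tau_k$, and let $Q_k=I-P_k$. Define
$$V_k=\rho_k^2(\tau_kP_k+\Lambda Q_k),\qquad V=\sum_{k\in\mathcal S}V_k.$$
The matrices $P_k,Q_k,V_k,V$ are functions of $\Lambda$, so they commute. The $\tau_k$ form a geometric progression of ratio two. Hence, for every $\lambda>0$,
$$\sum_{k:\,\tau_k<\lambda}\sqrt{\tau_k}\le4\sqrt\lambda,\qquad\sum_{k:\,\tau_k\ge\lambda}\frac\lambda{\sqrt{\tau_k}}\le4\sqrt\lambda. \tag{9}$$

For each $k$, split the $q$ coordinates into $k$ blocks of size $q/k\ge\sqrt p/4$. Let $U_k$ have one nonzero entry in each block, equal to $\pm1$. Positions and signs are uniform and independent. Then $\mathbb EU_kU_k^\top=(k/q)I$, so $B_kU_k$ has covariance $\rho_k^2\Lambda$.

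Let $U_k'$ be the $(P_kB_k,\sigma_k)$-resample of $U_k$, and set
$$\theta_k=\frac{\rho_k}{\sqrt k}(U_k-U_k'),\qquad D_k=X\theta_k.$$
Our prior is the law of $\theta_J$, where $J$ is uniform on $\mathcal S$ and independent of everything else.

**Step 1: the prior lies mostly in the alternative.** Let $\mathcal I_k$ be the mutual information in the $k$-th resampling. By Lemma 1(b) and $\log(1+x)\le\sqrt x$,
$$\mathcal I_k\le\frac12\sum_{i:\,\lambda_i>\tau_k}\sqrt{\lambda_i/\tau_k}.$$
The definition of $\tau_k$ and (9) give
$$\frac1L\sum_k\frac{\mathcal I_k}{k\log p}\le\frac\kappa{2n}\sum_i\ \sum_{k:\,\tau_k<\lambda_i}\sqrt{\lambda_i\tau_k}\le4\kappa.$$

For $p\ge8^4$, the probability that $U_k$ agrees with a fixed vector on at least $k/2$ blocks is at most
$$2^k(2q/k)^{-k/2}\le(8/\sqrt p)^{k/2}\le p^{-k/8}.$$
By Lemma 1(c), the vectors $U_J$ and $U_J'$ agree on at least half of the blocks with probability at most $32\kappa+o(1)=\varepsilon+o(1)$.

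Each block on which $U_k$ and $U_k'$ differ contributes at least $2$ to $\|U_k-U_k'\|^2$. If they differ on more than half of the blocks, then for large $p$,
$$\theta_k\in\Theta_{2k},\qquad 2k\le S,\qquad\|\theta_k\|^2\ge\rho_k^2\ge\frac K{\sqrt2}\cdot\frac{\sqrt{M_{2k}}}n. \tag{10}$$

**Step 2: a bound on the moment generating function.** Call $h\in\mathbb R^n$ *admissible* if $\|B_k^\top Q_kh\|_\infty\le1/4$ for all $k\in\mathcal S$. We claim that every admissible $h$ satisfies
$$\mathbb Ee^{\langle h,D_k\rangle}\le\exp(8\,h^\top V_kh). \tag{11}$$

Put $v=B_k^\top Q_kh$, so that $\langle h,D_k\rangle=\langle P_kh,P_kD_k\rangle+\langle v,U_k-U_k'\rangle$. For the first term, Lemma 1(a) gives
$$\mathbb Ee^{2\langle P_kh,P_kD_k\rangle}\le\exp(8\sigma_k^2\|P_kh\|^2).$$
For the second term, use Cauchy–Schwarz, the symmetry of $U_k$, the independence of the blocks, and $\cosh x\le1+x^2$ for $|x|\le1$:
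$$\mathbb Ee^{2\langle v,U_k-U_k'\rangle}\le\mathbb Ee^{4\langle v,U_k\rangle}\le\exp\big(16(k/q)\|v\|^2\big)=\exp\big(16\rho_k^2\,h^\top\Lambda Q_kh\big).$$
One more application of Cauchy–Schwarz proves (11).

**Step 3: a typical set.** Let $F$ be the set of admissible $h$ with $h^\top Vh\le(\log L)/16$. It is symmetric and contains zero. We show that
$$\mathbb P(D_J\notin F)\le\varepsilon+o(1). \tag{12}$$

Fix $l\in\mathcal S$. We have $P_lD_l=\sigma_lP_l(Z'-Z)$ and $Q_lD_l=Q_lB_l(U_l-U_l')$. Since $V$ commutes with $P_l$,
$$\mathbb E\,D_l^\top VD_l\le4\sigma_l^2\operatorname{tr}(VP_l)+4\rho_l^2\operatorname{tr}(V\Lambda Q_l)=4\operatorname{tr}(VV_l).$$
Note that $\rho_k^2=K/\sqrt{\kappa Ln\tau_k}$. By (9), the eigenvalue of $V$ corresponding to $\lambda_i$ is
$$\sum_k\rho_k^2(\lambda_i\wedge\tau_k)\le8K\sqrt{\lambda_i/(\kappa Ln)}.$$
Therefore
$$\mathbb E\,D_J^\top VD_J\le\frac4L\operatorname{tr}(V^2)\le\frac{512K^2}{\kappa L^2}=\frac{\varepsilon\log L}{16}.$$
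By Markov's inequality, the quadratic constraint fails with probability at most $\varepsilon$.

It remains to check admissibility. Fix $k,l\in\mathcal S$. Then $B_k^\top Q_kB_lU_l=tGU_l$, where $t=\rho_k\rho_l/\sqrt{kl}$ and $G=X^\top Q_kX$. The matrix $G$ is positive semidefinite, with $G_{ii}\le2n$ and $\|G\|_{\rm op}\le q\tau_k$. Hence $|G_{ij}|\le2n$ and $(G^2)_{ii}\le2nq\tau_k$.

Each coordinate of $tGU_l$ is a sum of $l$ independent symmetric variables. They are bounded by
$$2nt=2K\sqrt{\log p}\,(kl)^{-1/4}\le2K\sqrt{\log p}\;p^{-\gamma/6},$$
and their variances sum to
$$t^2\frac lq(G^2)_{ii}\le2nt^2l\tau_k=\frac{2K^2\sqrt l}{\kappa Lk^{3/2}}\le\frac{2K^2}{\kappa L}\,p^{-\gamma/4}.$$
Both bounds are at most $p^{-\gamma/7}$ for large $p$. By Bernstein's inequality, the coordinate exceeds $1/8$ in absolute value with probability at most $2\exp(-cp^{\gamma/7})$. The same holds for $U_l'$. A union bound over coordinates and over $k$ shows that $D_l$ is admissible with probability $1-o(1)$. This proves (12).

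**Step 4: the second moment.** Let $\bar D=D_J\mathbf 1\{D_J\in F\}$ and $h\in F$. We use (7), (11), and the inequality $\sum_k(e^{x_k}-1)\le e^{\sum_kx_k}-1$ for $x_k\ge0$. They give
$$\mathbb Ee^{\langle h,\bar D\rangle}\le\frac1L\sum_ke^{8h^\top V_kh}\le1+\frac{e^{8h^\top Vh}}L\le1+L^{-1/2}.$$
An independent copy of $\bar D$ always lies in $F$. So the second moment in (6), applied to $\bar D$, is at most $1+L^{-1/2}$.

Now apply (5) to the adaptive alternative with constant $K/\sqrt2$. By (10) and (12), every test has risk at least $1-2\varepsilon-o(1)$, which exceeds $\eta$ for large $p$. Thus $K^*(S)\ge K/\sqrt2\asymp\log p\,\sqrt{\log\log p}$. $\square$

### A.4 Proof of the lower bound in Theorem 4

We reduce a private protocol to a design by linearizing each channel.

Fix a seed $u$ and a user $i$, and let $\mu$ be the null law of that user's message. By privacy, $\mathsf K_{u,i}(\cdot\mid z)$ has a jointly measurable $\mu$-density $1+\varphi_y(z)$ with $|\varphi_y(z)|\le e^\alpha-1\le2\alpha$. For $Z\sim N(0,I_p)$, we have $\mathbb E\varphi_y(Z)=0$ for $\mu$-almost every $y$. Also $\int\varphi_y(z)\,\mu(dy)=0$ for every $z$.

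Under $\theta$, the message has density $1+\mathbb E\varphi_y(Z+\theta)$. The Hermite expansion of $\varphi_y$ gives symmetric tensors $T_j(y)$ with
$$\mathbb E\varphi_y(Z+\theta)=\sum_{j\ge1}\frac{\langle T_j(y),\theta^{\otimes j}\rangle}{\sqrt{j!}},\qquad\sum_{j\ge1}\|T_j(y)\|_F^2=\mathbb E\varphi_y(Z)^2\le4\alpha^2.$$
Write the first series as $\langle b(y),\theta\rangle+R_y(\theta)$, where $b(y)=T_1(y)=\mathbb E[Z\varphi_y(Z)]$. Then $\|b(y)\|\le2\alpha$ and $\int b\,d\mu=0$.

View $T_j(y)$ as a $p^{j-1}\times p$ matrix, and let $\Gamma(y)=\sum_{j\ge1}T_j(y)^\top T_j(y)$. Since $|\langle T_j,\theta^{\otimes j}\rangle|\le\|\theta\|^{j-1}\|T_j\theta\|$, Cauchy–Schwarz gives
$$R_y(\theta)^2\le\|\theta\|^2\,\theta^\top\Gamma(y)\theta\qquad\text{for }\|\theta\|\le1. \tag{13}$$

Define $H_u=\sum_i\int bb^\top d\mu$ and $\Gamma_u=\sum_i\int\Gamma\,d\mu$, where $b$, $\Gamma$ and $\mu$ depend on $(u,i)$. Then $H_u\preceq\Gamma_u$ and $\operatorname{tr}\Gamma_u\le4\alpha^2n$.

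For $\|\theta\|\le1/4$, each function $1+\langle b,\theta\rangle$ is a probability density bounded below by $1/2$. Let $Q_{\theta,u}$ be the product of these laws over the users. Bound each user's Kullback–Leibler divergence by the $\chi^2$ divergence, which is at most $2\int R_y(\theta)^2\,d\mu$. Pinsker's inequality and (13) then give
$$\mathrm{TV}(P_{\theta,u},Q_{\theta,u})\le\|\theta\|\,(\theta^\top\Gamma_u\theta)^{1/2}. \tag{14}$$
For $\|\theta\|,\|\theta'\|\le1/4$, we also have
$$\int\frac{dQ_{\theta,u}}{dP_{0,u}}\frac{dQ_{\theta',u}}{dP_{0,u}}\,dP_{0,u}=\prod_i\Big(1+\int\langle b,\theta\rangle\langle b,\theta'\rangle\,d\mu\Big)\le\exp(\theta^\top H_u\theta'). \tag{15}$$

Suppose $n$ is at most a small multiple of the rate in Theorem 4, and put $\nu=4\alpha^2n/p$. Since $M\lesssim m$, we have $\nu\rho^2\le c(1+\sqrt{m/N})$ and $\nu\rho^4\le\varepsilon^2/512$. Apply Lemma 2 with $X_u=H_u^{1/2}$. The resulting prior satisfies $\|\theta\|\le4\rho\le1/4$.

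By (14), (ii) and Jensen's inequality,
$$\sum_u\pi_u\,\mathbb E\,\mathrm{TV}(P_{\theta,u},Q_{\theta,u})\le4\rho\sqrt{32\nu\rho^2}\le\varepsilon.$$
By (15), (iv) and Cauchy–Schwarz, $\mathrm{TV}(P_{0,u},\mathbb EQ_{\theta_u,u})\le\varepsilon/2$. Together with (5), (i) and (iii), this shows that every test has risk at least $1-7\varepsilon/2>\eta$. $\square$

## B Proof of upper bounds

We use the matrix deviation inequality of Liaw et al. (2017) in the following form. There is an absolute constant $C_0$ such that, if $A$ is an $\ell\times p$ matrix of independent uniform signs and $\Theta$ is a cone, then for all $t\ge0$,
$$\mathbb P\Big(\inf_{\theta\in\Theta,\,\|\theta\|=1}\|A\theta\|<\sqrt\ell-C_0\big(w(\Theta)+t\big)\Big)\le2e^{-t^2}. \tag{16}$$

### B.1 Analysis of the replicated design

**Lemma 3.** *If $k\ge C(1+w^2/N)$, there are matrices $A_1,\dots,A_N\in\{\pm1\}^{k\times p}$ satisfying (3).*

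*Proof.* Draw all entries independently and uniformly. Let $b=\lceil\eta N/2\rceil$. For large $C$, we have $C_0w\le\sqrt{bk}/4$.

Fix $b$ of the matrices, stack them into a matrix $A$, and apply (16) with $t=\sqrt{bk}/(4C_0)$. Outside an event of probability $2\exp(-bk/(16C_0^2))$, we have $\|A\theta\|^2\ge bk\|\theta\|^2/4$ for all $\theta\in\Theta$.

There are at most $(eN/b)^b\le(2e/\eta)^b$ choices of $b$ matrices. If $k>16C_0^2\log(4e/\eta)$, the bound holds for all choices simultaneously with positive probability. On that event, each $\theta\in\Theta$ has at most $b-1<\eta N/2$ indices with $\|A_u\theta\|^2<k\|\theta\|^2/4$. $\square$

**Lemma 4.** *Let $z\sim N(v,I_k)$ and $x\ge1$. The test $\Delta^x$ in (4) rejects with probability at most $e^{-x}$ if $v=0$. It accepts with probability at most $\eta/4$ if $\|v\|^2\ge C(\sqrt{kx}+x)$.*

*Proof.* The first claim is the bound $\mathbb P(\chi_k^2\ge k+2\sqrt{kx}+2x)\le e^{-x}$ of Laurent and Massart (2000, Lemma 1).

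For the second, put $\lambda=\|v\|^2$. The statistic $\|z\|^2$ has mean $k+\lambda$ and variance $2k+4\lambda$. If $\lambda\ge4(\sqrt{kx}+x)$, Chebyshev's inequality bounds the acceptance probability by $8k/\lambda^2+16/\lambda$. This is at most $\eta/4$ for large $C$. $\square$

*Proof of Proposition 1.* Given $u$, we have $z\sim N(\sqrt r\,A_u\theta,I_k)$. The type I error is at most $\eta/4$.

Under the alternative, (3) shows that with probability at least $1-\eta/2$ over $u$,
$$r\|A_u\theta\|^2\ge rk\rho^2/4\ge n\rho^2/8.$$
By Lemma 4, the type II error is at most $\eta/2+\eta/4$. $\square$

### B.2 Analysis of the adaptive design

Let $L=\lceil\log_2S\rceil$ and $s_j=2^j\wedge S$ for $1\le j\le L$. Allocate $\lfloor n/L\rfloor$ rows to each $j$. On those rows, use the design of Section 3 for $\Theta_{s_j}$ with $N=1$. Its block has $k_j\lesssim M_{s_j}$ rows, so the allocation is large enough when $n\ge CM_S\log p$.

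Reject if any of the $L$ tests $\Delta^x$ rejects, where $x=\log(4L/\eta)$. The type I error is at most $\eta/4$.

Let $\theta\in\Theta_s$ with $2\le s\le S$, and choose $j$ with $s\le s_j\le2s$. Then $k_j\lesssim M_s$ and $x\lesssim\log\log p\lesssim M_s$. Hence
$$\sqrt{k_jx}+x\lesssim\sqrt{M_s\log\log p}.$$
By (3), the mean of the $j$-th vector $z$ has squared norm at least $n\|\theta\|^2/(16L)$. By Lemma 4, the type II error is at most $\eta/4$ once $\|\theta\|^2\ge CL\sqrt{M_s\log\log p}/n$. This proves the upper bound in Theorem 3. $\square$

### B.3 Analysis of the private tests

In both protocols below, each user computes a sign and flips it with probability $1/(1+e^\alpha)$. This is $\alpha$-locally private. It multiplies the mean of the sign by $\tanh(\alpha/2)\ge\alpha/3$.

**Projection test.** Take $k\asymp1+M/N$ and $A_u$ as in Lemma 3, with $u$ uniform. Suppose $n\ge Cp\sqrt k/(\alpha^2\rho^2)$. Since $k\lesssim p$, this implies $n\ge2k$.

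Assign two disjoint groups of $r=\lfloor n/(2k)\rfloor$ users to each row $a_l$ of $A_u$. These users privatize $\operatorname{sign}\langle a_l,Z_i\rangle$. Let $S_l$ and $S_l'$ be the sums of the released signs in the two groups, divided by $\sqrt r$. Given $u$, all these variables are independent and have variance at most one. The common mean of $S_l$ and $S_l'$ is
$$v_l=\sqrt r\,\tanh(\alpha/2)\,\big(2\Phi(\langle a_l,\theta\rangle/\sqrt p)-1\big),$$
where $\Phi$ is the standard normal distribution function. The statistic $\Psi=\sum_lS_lS_l'$ has mean $\lambda=\sum_lv_l^2$ and variance at most $k+2\lambda$.

Reject when $\Psi>\sqrt{4k/\eta}$. By Chebyshev's inequality, the type I error is at most $\eta/4$.

Under the alternative, put $\theta_0=\rho\theta/\|\theta\|$. The function $|2\Phi(x)-1|$ increases with $|x|$ and is at least $|x|/2$ for $|x|\le1$. By (3), with probability at least $1-\eta/2$ over $u$,
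$$\lambda\ge\frac{r\alpha^2\|A_u\theta_0\|^2}{36p}\ge\frac{n\alpha^2\rho^2}{576\,p}\ge \frac{C\sqrt k}{576}.$$
For large $C$, Chebyshev's inequality bounds the type II error by $\eta/2+\eta/4$.

**Norm test.** Each user privatizes $\operatorname{sign}(\|Z_i\|^2-p)$. The law of $\|Z_i\|^2$ is that of $\chi^2_{p+2J}$, where $J$ is Poisson with mean $\|\theta\|^2/2$. Integration by parts and Stirling's formula give
$$\mathbb P(\chi_{p+2}^2>p)-\mathbb P(\chi_p^2>p)=\frac{(p/2)^{p/2}e^{-p/2}}{\Gamma(p/2+1)}\ge\frac c{\sqrt p}.$$
Under the alternative, $\mathbb P(J\ge1)\ge\rho^2/4$. So the mean of each released sign exceeds its null value by at least $c\alpha\rho^2/\sqrt p$. By Chebyshev's inequality, thresholding the average sign gives risk at most $\eta$ when $n\ge Cp/(\alpha^2\rho^4)$.

Using the better of the two tests proves the upper bound in Theorem 4. $\square$

## C Additional justifications

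### C.1 Proof of Corollary 1

**Isotropy.** For vectors, use the group of signed permutations. For matrices, use signed permutations of the rows and of the columns. In both cases the signs cancel the off-diagonal entries in (1), and the permutations make the diagonal entries equal.

**Two general bounds.** Suppose $\Theta$ contains a subspace of dimension $d$. A maximal $\frac12$-separated subset of its unit ball has at least $2^d$ points, by comparing volumes. Hence $m\ge d\log2$.

Suppose $\Theta$ is a union of $L$ subspaces of dimension at most $d$. The norm of the projection of $Z$ on each subspace is $1$-Lipschitz and has mean at most $\sqrt d$. Gaussian concentration gives $w\le\sqrt d+\sqrt{2\log L}$.

**Sparse vectors.** These bounds give $w^2\lesssim M_s$ and $m\ge s\log2$. The latter suffices if $p<16s$.

If $p\ge16s$, take $k=\lfloor s/2\rfloor\ge s/3$ disjoint blocks of $b=\lfloor p/k\rfloor\ge p/s$ coordinates. Consider the $b^k$ unit vectors with one entry $k^{-1/2}$ in each block. Their differences are $s$-sparse. Each of them agrees with at most $2^kb^{k/2}$ such vectors on at least half of the blocks. A greedy selection therefore yields at least $(b/4)^{k/2}$ vectors at mutual distance at least one. Hence $m\ge(k/2)\log(b/4)\gtrsim M_s$.

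**Submatrices.** The cone is a union of $\binom{d_1}{s_1}\binom{d_2}{s_2}$ subspaces of dimension $s_1s_2$. So $w^2\lesssim M$ and $m\gtrsim s_1s_2$. It also contains the $s_1$-sparse vectors in one column and the $s_2$-sparse vectors in one row. The sparse case then bounds $m$ below by each of the other two terms, up to constants.

**Low rank.** For a standard Gaussian $d_1\times d_2$ matrix $Z$,
$$w\le\sqrt r\,\mathbb E\|Z\|_{\rm op}\le\sqrt r\,(\sqrt{d_1}+\sqrt{d_2}).$$
The matrices supported on $r$ fixed rows form a subspace of the cone, as do those supported on $r$ fixed columns. Hence $m\gtrsim r(d_1+d_2)$. $\square$

### C.2 Proof of Proposition 2

If $n<s$, any $s$ columns of $X$ are linearly dependent. The kernel of $X$ then contains a line in $\Theta_s$, and every test has risk at least one.

**Lower bound for $n\le2M_s$.** Let $m=m(\Theta_s)\gtrsim M_s$. If $m<2/\varepsilon$, then $M_s$ and $n$ are bounded, and Theorem 1 gives the claim.

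Otherwise, let $U$ be uniform on an optimal packing. By (1), choose $g$ with $\mathbb E\|XgU\|^2\le n$. Put $B=2\rho Xg$ and $\sigma^2=\varepsilon/(8\sqrt n)$. Let $U'$ be the $(B,\sigma)$-resample of $U$, and set $\theta=2\rho g(U-U')$ and $D=X\theta$.

By Lemma 1(a) and Cauchy–Schwarz,
$$\mathbb Ee^{\langle D,\tilde D\rangle}\le\mathbb Ee^{2\sigma^4\|Z'-Z\|^2}\le\mathbb Ee^{8\sigma^4\|Z\|^2}=(1-16\sigma^4)^{-n/2}\le e^{\varepsilon^2/4}\le1+\varepsilon^2.$$
By Lemma 1(b) and concavity of the logarithm, $\mathcal I\le\frac n2\log(1+4\rho^2/\sigma^2)$. This is at most $\varepsilon m/2$ when
$$4\rho^2\le\sigma^2\big(e^{\varepsilon m/n}-1\big).$$
In that case $\mathbb P(U=U')\le\varepsilon$ by Lemma 1(c). By (5) and (6), every test has risk at least $1-3\varepsilon/2>\eta$. Since $m\gtrsim M_s$ and $M_s/n\ge1/2$, the right side of the last display is at least $cn^{-1/2}e^{cM_s/n}$.

**Upper bound for $n\ge2s$.** The least singular value of an $n\times s$ standard Gaussian matrix, with $n\ge s\ge2$, satisfies
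$$\mathbb P(\sigma_{\min}\le t)\le\Big(\frac{e\sqrt n\,t}{n-s+1}\Big)^{n-s+1}\qquad\text{for all }t>0$$
(Halko et al., 2011, Proposition A.3). Take $t=\delta\sqrt n/(2e)$ with $\delta=e^{-2(M_s+1)/n}$. Since $n-s+1\ge n/2$, the probability is at most $\delta^{n/2}=e^{-M_s-1}$.

Let $G$ be an $n\times p$ standard Gaussian matrix. There are at most $e^{M_s}$ supports of size $s$. So with probability at least $1-1/e$, we have $\|G\theta\|\ge t\|\theta\|$ for all $\theta\in\Theta_s$. By Markov's inequality, $\|G\|_F^2\le2np$ with probability at least $1/2$.

Choose a realization with both properties, and let $X=G/\sqrt2\in\mathcal X$. Lemma 4, with $z=y$, $k=n$ and $x=\log(4/\eta)$, gives
$$\rho_1^*(\Theta_s)^2\le C\sqrt n/t^2\le Cn^{-1/2}e^{4M_s/n}.$$

**The range $n\ge2M_s$.** The lower bound is Theorem 1. If $n\ge C(1+M_s)$, so is the upper bound. Otherwise $n\asymp M_s$, and the last display gives $\rho_1^*(\Theta_s)^2\lesssim n^{-1/2}\asymp\sqrt{M_s}/n$. $\square$
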